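# The Chern–Osserman inequality in negative curvature from one vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esteve and Palmer proved finite topology, an area growth bound and a Chern–Osserman inequality for surfaces with controlled mean curvature in a negatively curved Cartan–Hadamard manifold. We obtain all three conclusions at once by adding the divergence of one explicit vector field to the Gauss–Bonnet formula. The proof needs neither of their hypotheses on the mean curvature, and it improves their inequality.

## 1. Introduction

Let $N$ be a Cartan–Hadamard manifold, let $o\in N$, and let $r$ be the distance from $o$. Assume that the $o$-radial sectional curvatures of $N$ are at most $b=-\kappa^2$, where $\kappa>0$.

Let $S$ be a connected noncompact surface without boundary, properly immersed in $N$. Write $A$ for its second fundamental form, $H=\frac12\operatorname{tr}A$ for its mean curvature vector, $K$ for its Gauss curvature, and $K_N$ for the sectional curvature of $N$ on its tangent planes. Put

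$$
D_t=\{x\in S:r(x)<t\},\qquad v(t)=\operatorname{Area}(D_t),\qquad q=b-K_N+\tfrac12|A|^2 .
$$

Let $V(t)=2\pi(\cosh\kappa t-1)/\kappa^2$ be the area of a disc of radius $t$ in the plane of curvature $b$.

**Theorem A** (Esteve–Palmer [EP1, Theorem 3.2]). *Assume that*

$$
\text{(I)}\ \int_S(b-K_N)<+\infty,\qquad \text{(II)}\ \int_S|A|^2<\infty,\qquad \text{(III)}\ \int_S|H|<\infty,
$$

*and that* (IV) *$-\langle\nabla^Nr,H\rangle\le h(r)$ for a function $h$ with $|h(r)|\le\frac\kappa2(\coth\kappa r-1)$. Define*

$$
W(t)=\frac{\sinh\kappa t}{\kappa}\,e^{-2\int_0^th},\qquad Q(t)=\frac{\int_0^tW}{W(t)},\qquad C=\inf_{t>0}\big(\cosh\kappa t-\kappa Q(t)\sinh\kappa t\big).
$$

*Then $\sup_{t>0}v(t)/\cosh\kappa t<\infty$, the surface $S$ has finite topological type, and there is $t_0\ge0$ such that*

$$
-\chi(S)+C\sup_{t>0}\frac{v(t)}{V(t)}\le\frac1{2\pi}\int_Sq+\frac\kappa\pi\int_S|H|+\frac{\kappa^2}{2\pi}v(t_0).\tag{1}
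$$

In [EP1] there is a standing assumption $K_N\le b$. We use only the radial bound, and read (I) as saying that the positive part of $b-K_N$ is integrable.

### Previous proofs

For minimal surfaces in hyperbolic space the result is due to Chen and Cheng [CC]. Gimeno and Palmer [GP] gave another proof of that case, using an isoperimetric inequality and the pointwise decay of $|A|$. Bernstein [B] proved a version in terms of renormalized area when the ideal boundary is regular. Minimal surfaces in Cartan–Hadamard manifolds are treated in [EP2]. For non-minimal surfaces in Euclidean space, see White [W] and Chen and Yang [CY].

The only proof of Theorem A that I know is the original one. It constructs an isoperimetric comparison space and derives an isoperimetric inequality and several monotonicity formulas. It then bounds the area growth by integrating a differential inequality and closing a quadratic estimate. Finally it returns to Gauss–Bonnet to bound $\chi$.

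### What is new

**Theorem 1.** *Assume only* (I) *and* (II), *and define $t_*>0$ by $\cosh\kappa t_*=2$. Then $S$ has finite topological type, $q$ is integrable, and for every $T>0$,*

$$
-\chi(S)+\frac{v(T)}{V(T)}\le\frac1{2\pi}\int_Sq+\frac{\kappa^2}{2\pi}v(t_*).\tag{2}
$$

*The last term can be omitted if $T\ge t_*$ or if $S$ is minimal.*

Thus hypotheses (III) and (IV) and the term $\int|H|$ are unnecessary. The constant $C$ can be replaced by $1$, and $t_0$ can be chosen to depend only on $b$. Without the last term, equality holds for a totally geodesic hyperbolic plane through $o$. The surface need not be orientable.

The proof uses no comparison space, isoperimetric inequality, monotonicity formula or differential inequality for $v$. It rests on two observations:

- The geodesic curvature of a large extrinsic circle dominates the flux of $\coth r\,\nabla r$ (when $b=-1$), up to an error that is integrable in the radius.
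- When this field is suitably extended inward, the mean curvature term in its divergence is absorbed by the term $2|H|^2$ of the Gauss equation. That term is discarded in [EP1].

Several devices are borrowed. The use of Gauss–Bonnet on well-chosen extrinsic balls, with the arithmetic–geometric mean inequality on the boundary, follows [CC, GP, EP1]. Truncating a radial field and completing a square with $H$ is Simon's device [Si]; see [Ch, Sc] for curved ambient spaces. The innermost piece of our field is a multiple of the one in the cone comparison of Choe and Gulliver [CG], also used in [B]. The topological lemma is classical; compare [W].

Section 2 proves Theorem 1, and Section 3 deduces Theorem A. Section 4 is not part of the proof. It shows that the last term of (2) cannot be omitted in general.

## 2. Proof of Theorem 1

Every term of (2) is scale invariant, so we take $b=-1$. The symbols $\nabla$, $\operatorname{Hess}$, $\Delta$ and $\operatorname{div}$ refer to $S$.

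Let $u=\cosh r$, which is smooth on $N$, and let $n$ be the component of $\nabla^Nu$ normal to $S$. The Hessian comparison theorem [GW, Theorem A] states that $\operatorname{Hess}^Nr\ge\coth r\,(g_N-dr^2)$. Hence $\operatorname{Hess}^Nu\ge u\,g_N$. For every unit vector $e$ tangent to $S$ we therefore have

$$
\operatorname{Hess}u(e,e)\ge u+\langle A(e,e),n\rangle,\qquad |\nabla u|^2+|n|^2=u^2-1.\tag{3}
$$

The Gauss equation $K=K_N+2|H|^2-\frac12|A|^2$ becomes

$$
K+q=2|H|^2-1.\tag{4}
$$

### Step 1. The vector field

Fix $T>0$ and put $c=\cosh T$. Define $a$ and $E$ as follows.

- *Case 1: $c\ge2$ or $H\equiv0$.* Put $a=c$ and $E=0$.
- *Case 2: otherwise.* Put $a=2$ and $E=v(t_*)$.

Let $\lambda=a/(c-1)$ and

$$
Y=\varphi(u)\nabla u,\qquad
\varphi(u)=\begin{cases}\lambda/(u+1),&1\le u<c,\\ a/(u^2-1),&c\le u<a,\\ u/(u^2-1),&a\le u.\end{cases}
$$

The middle range is empty in Case 1. Since $\varphi$ is continuous and piecewise smooth, $Y$ is locally Lipschitz and the divergence theorem applies to it. Lipschitz fields have equal derivatives almost everywhere on the set where they agree. So we may compute $\operatorname{div}Y$ separately in each range, and the inequalities in this step hold almost everywhere.

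Put $\psi=(u^2-1)\varphi$ and $G=\operatorname{div}Y+2|H|^2$. By (3), $\Delta u\ge2u+2\langle H,n\rangle$. Inserting this in $\operatorname{div}Y=\varphi\Delta u+\varphi'|\nabla u|^2$ gives

$$
\begin{aligned}
G&\ge\psi'-\varphi'|n|^2+2\varphi\langle H,n\rangle+2|H|^2\\
&\ge\psi'+\Big(\big(1/\varphi\big)'-\tfrac12\Big)\varphi^2|n|^2 .
\end{aligned}\tag{5}
$$

The second line drops the square $2|H+\varphi n/2|^2$. The coefficients are:

| range | $\psi'$ | $(1/\varphi)'$ |
|---|---|---|
| $1\le u<c$ | $\lambda$ | $1/\lambda$ |
| $c\le u<a$ (Case 2 only) | $0$ | $u$ |
| $a\le u$ | $1$ | $1+u^{-2}$ |

In Case 1 we have $G\ge\psi'$. If $c\ge2$, this holds because $\lambda\le2$. If $H\equiv0$, it follows from the first line of (5), because $\varphi'<0$. Since $\lambda-1=1/(c-1)$, we obtain

$$
G-1\ge\frac{\mathbf 1_{D_T}}{c-1}.
$$

In Case 2 the table gives $G\ge\psi'$ outside $D_T$. On $D_T$,

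$$
\varphi^2|n|^2\le\lambda^2\,\frac{u-1}{u+1}\le\lambda^2\,\frac{c-1}{2}=\lambda,
$$

so (5) gives $G\ge\lambda/2=1/(c-1)$ there. Hence

$$
G-1\ge\frac{\mathbf 1_{D_T}}{c-1}-\mathbf 1_{D_{t_*}}.
$$

In both cases, every compact domain $\Omega\subset S$ containing $\{u\le a\}$ satisfies

$$
\int_\Omega(G-1)\ge\frac{v(T)}{\cosh T-1}-E.\tag{6}
$$

### Step 2. The boundary estimate

Let $t$ be a regular value of $r|_S$ with $\cosh t>a$. Along $\{r=t\}$, let $e$ be a unit tangent vector and let $\nu=\nabla u/|\nabla u|$. The geodesic curvature is $k_g=\operatorname{Hess}u(e,e)/|\nabla u|$.

On this curve $u=\varphi\,(|\nabla u|^2+|n|^2)$, so (3) gives

$$
k_g|\nabla u|\ge\varphi|\nabla u|^2+\varphi|n|^2-|A||n|\ge\varphi|\nabla u|^2-\frac{|A|^2}{4\varphi}.
$$

Since $\langle Y,\nu\rangle=\varphi|\nabla u|=\coth t\,|\nabla r|\ge|\nabla r|$, it follows that

$$
k_g\ge\langle Y,\nu\rangle-\frac{|A|^2}{4|\nabla r|}.\tag{7}
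$$

### Step 3. Gauss–Bonnet

By Sard's theorem and the coarea formula,

$$
\int_0^\infty\Big(\int_{\{r=t\}}\frac{|A|^2}{|\nabla r|}\Big)dt\le\int_S|A|^2<\infty.
$$

So there are regular values $t_i\uparrow\infty$ with

$$
\varepsilon_i:=\int_{\{r=t_i\}}\frac{|A|^2}{4|\nabla r|}\longrightarrow0.
$$

The sets $\{r\le t_i\}$ may be disconnected. Fix $x_0\in S$ and, for large $i$, let $\Omega_i$ be the component containing $x_0$. By properness it is a compact surface, with nonempty smooth boundary in $\{r=t_i\}$. Every compact subset of $S$ lies in a compact connected set containing $x_0$, and hence in $\Omega_i$ for all large $i$.

Apply Gauss–Bonnet with (4), then (7) with the divergence theorem, and finally (6). For large $i$ this gives

$$
\begin{aligned}
2\pi\chi(\Omega_i)+\int_{\Omega_i}q
&=\int_{\Omega_i}(2|H|^2-1)+\int_{\partial\Omega_i}k_g\\
&\ge\int_{\Omega_i}(G-1)-\varepsilon_i\\
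&\ge\frac{v(T)}{\cosh T-1}-E-\varepsilon_i .
\end{aligned}\tag{8}
$$

By (I) and (II), the positive part of $q$ is integrable, so $\int_{\Omega_i}q\to\int_Sq\in[-\infty,\infty)$. Since $\chi(\Omega_i)\le1$, inequality (8) shows that this limit is finite. It also shows that $\chi(\Omega_i)$ is bounded below.

By the lemma below, $S$ has finite topological type and $\chi(S)\ge\limsup\chi(\Omega_i)$. Letting $i\to\infty$ in (8), we get

$$
\frac{v(T)}{\cosh T-1}\le2\pi\chi(S)+\int_Sq+E.
$$

Dividing by $2\pi$ proves Theorem 1. ∎

**Lemma.** *Let a connected noncompact surface $S$ be exhausted by compact connected smooth subsurfaces $\Omega_i\subset\operatorname{int}\Omega_{i+1}$, with $\chi(\Omega_i)$ bounded below. Then $S$ has finite topological type and $\chi(S)\ge\limsup\chi(\Omega_i)$.*

*Proof.* Use homology with $\mathbb Z_2$ coefficients. Finitely many cycles that are independent in $H_1(S)$ lie in $\Omega_i$ for all large $i$, and are independent there. Hence

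$$
\beta:=\dim H_1(S)\le\liminf\dim H_1(\Omega_i)=1-\limsup\chi(\Omega_i)<\infty.
$$

It remains to recall why $\beta<\infty$ implies finite type, since then $\chi(S)=1-\beta$.

Form $P_i$ by adding to $\Omega_i$ the relatively compact components of its complement. Pass to a subsequence with $P_i\subset\operatorname{int}P_{i+1}$. By excision $H_2(S,P_i)=0$, so $H_1(P_i)$ injects into $H_1(S)$ and $\chi(P_i)\ge1-\beta$.

Each component of $P_{i+1}\setminus\operatorname{int}P_i$ meets $\partial P_i$ by connectedness, and meets $\partial P_{i+1}$ because it was not filled in. It therefore has $\chi\le0$, with equality only for an annulus. So the integers $\chi(P_i)$ are nonincreasing and eventually constant. From then on only annuli are attached, and $S$ is a compact surface with finitely many half-cylinders added. ∎

## 3. Deduction of Theorem A

Since $Q\ge0$, we have $C\le\inf_{t>0}\cosh\kappa t=1$. Take the supremum over $T$ in (2). This shows that $\sup v/V$ is finite, and hence so is $\sup v(t)/\cosh\kappa t$. It also gives (1) for $t_0=t_*$, and for every larger $t_0$. Finite topological type is part of Theorem 1. ∎

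In [EP1], an extrinsic ball may also mean a component of $D_t$. If one exhausts $S$ by the components through a fixed point, the supremum in (1) can only decrease. It then suffices to take $t_0$ so large that the component contains $D_{t_*}$.

Two other statements in [EP1] follow from the last sentence of Theorem 1. For minimal $S$ we recover [EP1, Corollary 3.4]:

$$
-\chi(S)+\sup_{t>0}\frac{v(t)}{V(t)}\le\frac1{2\pi}\int_Sq .
$$

For general $S$ we obtain

$$
-\chi(S)+\limsup_{t\to\infty}\frac{v(t)}{V(t)}\le\frac1{2\pi}\int_Sq .\tag{9}
$$

The final display of the proof in [EP1] is (1) with a limit in place of the supremum, and with $t_0$ taken from [EP1, Lemma 5.3]. By (9), that version holds for every $t_0\ge0$.

## 4. The correction term cannot be omitted

We show that the supremum version, unlike (9), needs $t_0$ to be large enough. For $b=-1$, the condition on $t_0$ in [EP1, Lemma 5.3] is

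$$
Q(t)(\coth t-h(t))\ge\tfrac12\qquad\text{for all }t\ge t_0.\tag{10}
$$

**Proposition 2.** *For all small $T>0$ there is a properly immersed annulus in $\mathbb H^4$ satisfying* (I)–(IV) *such that* (10) *holds with $t_0=T$, but* (1) *fails for every $t_0\le T$. For this annulus,* (2) *fails without its last term.*

*Proof.* **Construction.** Fix $\delta>0$ with $\log(1/(2\delta))>8$. Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Let $p(y)$ solve $p'=\zeta yp$ with $p(\delta)=\delta^2$. Then $\delta^2\le p\le2\delta^2$ for $y\ge\delta$.

Put $y=\sinh r/\sinh T$ and $\sigma(r)=p(y)/y^2$, and let $r_0$ correspond to $y=\delta$. Then

$$
\sigma(r_0)=1,\qquad \sigma_r=(\zeta p-2\sigma)\coth r<0.
$$

Solve $\ddot r=-\sigma\sigma_r$ with $r(0)=r_0$ and $\dot r(0)=0$. The solution $r(s)$ is even, satisfies $\dot r^2=1-\sigma^2$, and increases to infinity for $s>0$. Let $\dot\alpha=\sigma/\sinh r$. In polar coordinates on $\mathbb H^4$, with $S^3\subset\mathbb C^2$, the map

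$$
(s,\theta)\longmapsto\big(r(s),\,e^{i\alpha(s)}(\cos\theta,\sin\theta)\big)
$$

is a proper immersion of $\mathbb R\times S^1$, with induced metric $ds^2+\sinh^2r\,d\theta^2$.

**Hypotheses.** The surface is $O(2)$-invariant, and its reflection symmetries force $H$ to be parallel to $n$. Here $|n|=\sigma\sinh r$. In $\mathbb H^4$ equality holds in (3), so

$$
2\langle H,n\rangle=\Delta u-2u=-2u\sigma^2-\sigma\sigma_r\sinh r .
$$

Therefore $|H|=\frac12\zeta p\coth r$. This vanishes for $r\ge T$, so (III) holds. Hypothesis (I) is trivial.

The form of the metric gives $-\int_{D_t}K\le4\pi\cosh t$ and $v(t)\ge4\pi(\cosh t-\cosh r_0)$. By (4),

$$
\frac12\int_S|A|^2=\int_Sq\le4\pi\cosh r_0+2\int_S|H|^2,\tag{11}
$$

so (II) holds.

Let $h=|H|$ for $r\ge r_0$, and extend it smoothly to $[0,r_0]$ with $0\le h\le\frac14\coth r$. Then (IV) holds once $\coth T\ge2$. For $0<\rho\le t$ we have $1\le e^{2\int_\rho^th}\le\max(1,\sinh T/\sinh\rho)$. Hence

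$$
\cosh t-1\le Q(t)\sinh t\le\cosh t-1+T\sinh T .
$$

The first inequality gives (10) with $t_0=T$. The second gives $C\ge1-T\sinh T$.

**Failure of the inequality.** Put

$$
R=\sqrt{y^4-p^2},\qquad J=\int_\delta^1\frac{\zeta yp^2}{R}\,dy\ \ge\ \delta^4\log\frac1{2\delta}.
$$

In the variable $y$, the area measure is $4\pi\sinh^2T\;y^3\,dy/(R\cosh r)$. Also $2y^3/R=R'+\zeta yp^2/R$ and $R(\delta)=0$. So, as $T\to0$,

$$
\frac{v(T)}{V(T)}\to4\int_\delta^1\frac{y^3}{R}\,dy=2R(1)+2J,\qquad
\frac1\pi\int_S|H|^2\to\int_\delta^1\frac{\zeta^2yp^2}{R}\,dy\le J.
$$

Since $R(1)\ge1-p(1)^2\ge1-4\delta^4$, inequality (11) gives

$$
\liminf_{T\to0}\Big(\frac{v(T)}{V(T)}-\frac1{2\pi}\int_Sq\Big)\ge2R(1)-2+J\ge\delta^4\Big(\log\frac1{2\delta}-8\Big)>0 .
$$

Finally $\chi(S)=0$, $C\to1$, $\int_S|H|=O(T)$ and $v(T)=O(T^2)$. Both failures follow. ∎
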